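\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\title{On splitting of 5-manifolds by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem*{unthm}{Theorem}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\DIFF}{\mathrm{DIFF}}
\newcommand{\TOP}{\mathrm{TOP}}
\newcommand{\GCAT}{\mathrm{G/CAT}}
\newcommand{\GTOP}{\mathrm{G/TOP}}
\newcommand{\GO}{\mathrm{G/O}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\UNil}{\mathrm{UNil}}
\newcommand{\Split}{\mathrm{split}}
\newcommand{\bdry}{\partial}
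\newcommand{\x}{\times}
\newcommand{\wh}[1]{\widehat{#1}}

\begin{document}

\begin{abstract}
We give a short proof of Khan's theorem on splitting a homotopy
equivalence of 5-manifolds along a two-sided 4-manifold. A splitting
of the product with an 8-manifold is copied down to dimension five,
first over the submanifold and then over its exterior. This descent
replaces the 5-dimensional nilpotent normal cobordism construction,
and it uses no Mayer--Vietoris sequence and no relative surgery group.
We also show that the theorem's supplementary assertion about the
inverse image is false in the smooth non-orientable case, and we
correct it.
\end{abstract}

\maketitle

\section{Introduction}

The problem of splitting a homotopy equivalence $g: W \to Y$ along a
two-sided, incompressible submanifold $X$ was settled by Cappell
\cite{CappellFree, CappellSplit} when $\dim W \geq 6$. There is one
obstruction in $K$-theory, due to Waldhausen \cite{Waldhausen}, and
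one in a $\UNil$ group. When $\dim W = 5$, surgery on $X$ is no longer
available. Cappell and Shaneson \cite{CS1} avoided this difficulty by
stabilizing with $S^2 \x S^2$. Cappell \cite[Thm.~5]{CappellSplit} and
Weinberger \cite{Weinberger} obtained true splittings for special
fundamental groups. Khan \cite[Thm.~4.1]{Khan5} then proved a
splitting theorem under homological hypotheses on $X$, and applied it
to fibering over the circle.

We give a shorter proof of Khan's theorem. The hypotheses on $X$ are
used only to realize certain surgery obstructions and normal
invariants. The rest is a descent from dimension thirteen, in which
the splitting obstructions do not appear.

\subsection{Hypotheses on the submanifold}

Let $\CAT$ be $\DIFF$ or $\TOP$. All manifolds are compact and all
normal maps have degree one. Homotopies and bordisms are relative to
the boundary unless we say otherwise. For a Poincar\'e pair $P$, write
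$\Wh(P)$ and $L_n^h(P)$ for the Whitehead group and the Wall group of
its fundamental group and orientation character, summed over the
components.

Throughout, $X$ is a connected, smooth 4-manifold, possibly with
boundary. It has fundamental group $\pi$, orientation character
$\omega$, classifying map $u: X \to B\pi$, and Wu class $v_2:
H_2(X;\Z_2) \to \Z_2$. For $j=0,1$, the assembly map has components
\cite{TW}
\[
I_j: H_j(\pi;\Z^\omega) \longrightarrow L_{4+j}^h(X), \qquad
\kappa_{j+2}: H_{j+2}(\pi;\Z_2) \longrightarrow L_{4+j}^h(X).
\]
A superscript minus on a cyclic group indicates the non-trivial
orientation character. The assumptions of \cite[Thm.~4.1]{Khan5} are
the following two.

\begin{hyp}\label{Hyp4}
One of these conditions holds.
\begin{enumerate}
\item[(a)] $X$ is orientable, and $\kappa_2$ is injective on
$u_*(\Ker\, v_2)$.
\item[(b)] Some element of $\pi$ of finite order, of order two if
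$\CAT=\DIFF$, reverses orientation; $\kappa_2$ is injective; and
$\Ker\, u_* \subseteq \Ker\, v_2$ in $H_2(X;\Z_2)$.
\item[(c)] $\CAT=\TOP$, there is an epimorphism $(\pi,\omega) \to
\Z^-$, and $\kappa_2$ is injective on $u_*(\Ker\, v_2)$.
\end{enumerate}
\end{hyp}

\begin{hyp}\label{Hyp5}
If $\CAT=\DIFF$, the surgery obstruction map $\sigma: \cN_\DIFF(X \x
\Delta^1) \to L_5^h(X)$ is onto. If $\CAT=\TOP$, then $I_1+\kappa_3$
is onto and the Hurewicz map $(\pi_2(X) \otimes \Z_2)_\pi \to
H_2(X;\Z_2)$ is injective.
\end{hyp}

\subsection{Main results}

Let $Y$ be a finite, simple, 5-dimensional Poincar\'e pair with smooth
boundary, containing $X$ as a two-sided, incompressible subpair. Let
$g: W \to Y$ be a homotopy equivalence from a smooth 5-manifold, with
$\bdry g$ a diffeomorphism.

\begin{unthm}[\ref{Thm_Split}]
Under Hypotheses \ref{Hyp4} and \ref{Hyp5}, the map $g$ is $\CAT$
splittable along $X$ if and only if the obstructions of Waldhausen and
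Cappell vanish. The inverse image of $X$ can then be made $\CAT$
isomorphic to $X$, except that for $\CAT=\DIFF$ and non-orientable $X$
one must also allow the Cappell--Shaneson manifold $X^c$.
\end{unthm}

The exception is not in the statement in \cite{Khan5}, but it is
necessary: Proposition \ref{Prop_Counter} gives a counterexample with
$X=\RP^4$. Every other assertion of \cite[Thm.~4.1]{Khan5} is proved
here as stated there, including the splitting criterion in the smooth
non-orientable case.

\subsection{Techniques}

The proof in \cite{Khan5} builds a nilpotent normal cobordism out of
five successive bordisms. It locates their obstructions by means of
Waldhausen's exact sequence, Cappell's projective lagrangians, and
Cappell's Mayer--Vietoris sequence. It realizes elements of $L_5^h(X)$
twice, and it identifies the remaining obstruction with the one in
$\UNil$. That construction also describes the structure set of $Y$,
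which we do not consider.

We use only the statement of Cappell's high-dimensional theorem. It
provides one homotopy in dimension thirteen, and each correction that
we need in low dimensions is read off from that homotopy.

The idea of comparing $g$ with a splitting of its product with an
8-manifold is Weinberger's \cite{Weinberger}. The closest argument to
ours is Khan's version of it \cite[Thm.~3.2]{KhanSum}, for homology
splitting of 4-manifolds, which works with relative $L$-groups and the
$\pi$-$\pi$ theorem. Our final correction of the torsion is the same
as his. By making the comparison over $X$ first, we keep every surgery
problem absolute.

Sections \ref{Sec5} and \ref{Sec4} prove the two facts about $X$ that
the descent needs, so no result of \cite{Khan4, Khan5} is assumed. The
ideas in these sections are not new. They follow
\cite[Thm.~2.2]{Khan5} and \cite[Prop.~3.5, Thm.~4.1]{Khan4}, and the
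latter go back to Wall \cite[Thm.~16.6]{Wall}. Lemma \ref{Lem_Pinch}
is the easy case of a formula of Cochran--Habegger \cite{CH} and
Kirby--Taylor \cite{KT}, and we prove it directly.

\section{Realizing 5-dimensional surgery obstructions}\label{Sec5}

We recall the standard description of normal invariants in low
dimensions. Let $j=0$ or $1$. Transversality \cite{KS, FQ} identifies
$\cN_\CAT(X \x \Delta^j)$ with the set of based homotopy classes $[(X
\x \Delta^j)/\bdry, \GCAT]$. The classes $\ell_4$ and $k_2$ identify
the fifth Postnikov stage of $\GTOP$ with $K(\Z,4) \x K(\Z_2,2)$. For
a normal map $f$, let $a(f)$ and $b(f)$ be the Poincar\'e duals of
their pullbacks. Thus we have a bijection
\begin{equation}\label{Eqn_ab}
(a,b): \cN_\TOP(X \x \Delta^j) \longrightarrow H_j(X;\Z^\omega)
\oplus H_{j+2}(X;\Z_2).
\end{equation}
The characteristic class formula of Sullivan--Wall and
Taylor--Williams \cite{TW} (see also \cite[Prop.~3.6]{Davis}) reads
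\begin{equation}\label{Eqn_sigma}
\sigma(f) = I_j\, u_* a(f) + \kappa_{j+2}\, u_* b(f).
\end{equation}

The pair $(B\pi,X)$ is 2-connected, with $\pi_3(B\pi,X)=\pi_2(X)$. By
the relative Hurewicz theorem, its homology sequence becomes
\begin{equation}\label{Eqn_Hopf}
H_3(X;\Z_2) \xrightarrow{u_*} H_3(\pi;\Z_2) \to (\pi_2(X) \otimes
\Z_2)_\pi \to H_2(X;\Z_2) \xrightarrow{u_*} H_2(\pi;\Z_2).
\end{equation}

\begin{prop}\label{Prop5}
Assume Hypothesis \ref{Hyp5}. Let $h: X' \to X$ be a homotopy
equivalence of smooth 4-manifolds, with $\bdry h$ a diffeomorphism.
Then $\sigma: \cN_\CAT(X' \x \Delta^1) \to L_5^h(X')$ is onto.
\end{prop}

\begin{proof}
Since $h$ respects Poincar\'e duality, \eqref{Eqn_sigma} shows that
pulling back a map to $\GCAT$ along $h \x 1$ preserves its surgery
obstruction. So we may take $X'=X$. For $\DIFF$ there is nothing more
to prove. For $\TOP$, the map $u_*$ is bijective on
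$H_1(-;\Z^\omega)$, and it is onto on $H_3(-;\Z_2)$ by
\eqref{Eqn_Hopf}. Now apply \eqref{Eqn_ab} and \eqref{Eqn_sigma}.
\end{proof}

\section{Realizing 4-dimensional normal invariants}\label{Sec4}

When $\pi$ has an orientation-reversing element of order two, Cappell
and Shaneson \cite[Thm.~3.1]{CS2} construct a smooth 4-manifold $X^c$
and a homotopy equivalence
\[
c: X^c \longrightarrow X,
\]
a diffeomorphism on the boundary, which is normally bordant to the
identity in $\TOP$ but not in $\DIFF$. We fix one such $c$.

\begin{prop}\label{Prop4}
Assume Hypothesis \ref{Hyp4}, and let $f \in \cN_\DIFF(X)$ have
$\sigma(f)=0$. There is a homotopy self-equivalence $h$ of $X$, the
identity on $\bdry X$, such that $f$ is $\CAT$ normally bordant to $h$
or, if $\CAT=\DIFF$ and $X$ is non-orientable, to one of $h$ and $h
\circ c$.
\end{prop}

We first determine the invariants of $f$ and then construct $h$. On
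$\GO$ one has $\ell_4 \equiv k_2^2 \bmod 2$ \cite[Annex~3,
Thm.~15.1]{KS}. By the definition of the Wu class, every $f \in
\cN_\DIFF(X)$ therefore satisfies
\begin{equation}\label{Eqn_Rochlin}
a(f) \equiv v_2(b(f)) \pmod 2.
\end{equation}
The map $I_0$ sends $1$ to the class of the $E_8$ form, and we use two
classical calculations of it. It is an isomorphism for the trivial
group and for $\Z^-$ \cite[Thm.~13A.1]{Wall}, \cite[Thm.~4.1]{MR}. It
is zero for the cyclic groups $C_{2^n}^-$, by \cite[Thm.~13A.1]{Wall}
for $n=1$ and by \cite[Thm.~3.4.5, Remark]{WallVI} for $n>1$.

\begin{lem}\label{Lem_Invariants}
Assume Hypothesis \ref{Hyp4}. If $f \in \cN_\DIFF(X)$ and
$\sigma(f)=0$, then $a(f)$, $v_2(b(f))$ and $u_*b(f)$ all vanish.
\end{lem}

\begin{proof}
Write $a=a(f)$ and $b=b(f)$, so that $I_0 u_*a + \kappa_2 u_*b=0$.

In cases (a) and (c), map $\pi$ onto $\Gamma=1$ or $\Gamma=\Z^-$,
respectively. This induces an isomorphism on $H_0(-;\Z^\omega)$. Since
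$H_2(\Gamma;\Z_2)=0$ and $I_0$ is injective for $\Gamma$, naturality
gives $a=0$. Then $v_2(b)=0$ by \eqref{Eqn_Rochlin}, and $\kappa_2
u_*b=0$. The hypothesis gives $u_*b=0$.

In case (b), an odd power of the given element generates a subgroup
$C_{2^n}^-$, so $I_0=0$ by naturality. Hence $\kappa_2 u_*b=0$, and
the hypothesis gives $u_*b=0$ and $v_2(b)=0$. Here $a$ lies in $\Z_2$,
so it vanishes by \eqref{Eqn_Rochlin}.
\end{proof}

\begin{lem}\label{Lem_Pinch}
Let $\alpha: S^2 \to X$ represent a class $[\alpha] \in H_2(X;\Z_2)$
with $v_2[\alpha]=0$, and let $\eta^2$ generate $\pi_4(S^2)$. Then
Novikov's pinch map
\[
h: X \longrightarrow X \vee S^4 \xrightarrow{\;1 \vee \alpha\eta^2\;} X
\]
is a homotopy equivalence, and $b(h)=[\alpha]$.
\end{lem}

\begin{proof}
The map $h$ is the identity outside an interior 4-ball, and $\eta^2$
is zero on reduced homology. So $h$ induces the identity on $\pi$ and
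on the homology of the universal cover, and it is a homotopy
equivalence.

The stable normal bundle $\nu_X$ has $w_2(\nu_X)=v_2$, so
$\alpha^*\nu_X$ is trivial. A trivialization, together with the
standard framing of $S^4$, gives a bundle map $\nu_{S^4} \to \nu_X$
over $\alpha\eta^2$. As a normal map, $h$ is then the connected sum of
$1_X$ and $\alpha\eta^2$.

Let $\Sigma \subset X$ be a properly embedded surface in general
position. By the defining property of $k_2$, the mod 2 intersection
number $b(h) \cdot \Sigma$ is the Kervaire--Arf invariant of
$h^{-1}(\Sigma) \to \Sigma$. This normal map is the disjoint union of
$1_\Sigma$ and one fiber of $\eta^2$ for each point of
$\alpha^{-1}(\Sigma)$. The bundle map factors through the trivial
bundle on $S^2$, so each fiber carries its Pontryagin framing, which
has Arf invariant one. Thus $b(h) \cdot \Sigma = [\alpha] \cdot
\Sigma$. Such surfaces represent all of $H_2(X,\bdry X;\Z_2)$, so
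$b(h)=[\alpha]$ by duality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop4}]
By Lemma \ref{Lem_Invariants} and \eqref{Eqn_Hopf}, we have
$b(f)=[\alpha]$ for a sphere $\alpha$ with $v_2[\alpha]=0$. Its pinch
map $h$ has $b(h)=b(f)$. Lemma \ref{Lem_Invariants} applies to both
$f$ and $h$, so $a(h)=0=a(f)$. By \eqref{Eqn_ab}, this settles the
case $\CAT=\TOP$.

The groups $\pi_i(\GO)$ are $0,\Z_2,0,\Z$ for $i=1,2,3,4$. Hence the
smooth normal invariants with a given value of $b$ form one orbit of
\[
H^4(X,\bdry X;\pi_4(\GO)) \cong H_0(X;\Z^\omega).
\]
If $X$ is orientable, a generator of this group changes the integer
$a$ by $\pm 2$, since $\pi_4(\GO)$ has index two in $\pi_4(\GTOP)$. So
$f$ and $h$ are smoothly normally bordant. If $X$ is non-orientable,
the orbit has at most two elements. It contains $h$ and $h \circ c$,
which are $\TOP$ normally bordant. They are distinct, for otherwise
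composing with a homotopy inverse of $h$ would make $c$ smoothly
normally bordant to the identity. So $f$ is one of them.
\end{proof}

\section{Splitting in dimension five}

Let $(Y,\bdry Y)$ be a connected, finite, simple Poincar\'e pair of
formal dimension 5, with $\bdry Y$ a smooth 4-manifold. Let $(X,\bdry
X)$ be a two-sided Poincar\'e subpair. Thus
\[
Y = (X \x [-1,1]) \cup C,
\]
where the \textbf{exterior} $C$ is a finite Poincar\'e pair with one
or two components. Let $W$ be a smooth 5-manifold and $g: W \to Y$ a
homotopy equivalence, with $\bdry g$ a diffeomorphism.

For a map $f$ to $Y$ transverse to $X$, write $f_X$ and $f_C$ for its
restrictions over $X$ and $C$. We use the same notation when $Y$ is
multiplied by a manifold. The map is \textbf{split} if $f_X$ and $f_C$
are homotopy equivalences. It is \textbf{$\CAT$ splittable} if it is
homotopic to a $\CAT$ transverse, split map.

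Call $X$ \textbf{incompressible} if $\pi \to \pi_1(Y)$ is injective.
In that case Waldhausen's obstruction $\Split_K(g;X) \in
\widetilde{K}_0(\Z[\pi]) \oplus \widetilde{\Nil}_0$ is defined, as an
image of the torsion $\tau(g)$. When it vanishes, Cappell's
obstruction $\Split_L(g;X) \in \UNil_6^s$ is defined. The $\Nil$ and
$\UNil$ groups are those of the amalgam or HNN decomposition of
$\pi_1(Y)$ over $\pi$.

\begin{thm}\label{Thm_Split}
Suppose $X$ is incompressible and satisfies Hypotheses \ref{Hyp4} and
\ref{Hyp5}. Then $g$ is $\CAT$ splittable along $X$ if and only if
$\Split_K(g;X)=0$ and $\Split_L(g;X)=0$.

In that case, if $\CAT=\TOP$ or $X$ is orientable, the splitting can
be chosen with the inverse image of $X$ $\CAT$ isomorphic to $X$.
Otherwise it can be chosen with that inverse image diffeomorphic to
one of $X$ and $X^c$.
\end{thm}

Weinberger's manifold $Z = \CP^4 \# 2(S^3 \x S^5)$ is simply
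connected, and its signature and Euler characteristic both equal one.
A hat denotes the product with it: $\wh{P} = P \x Z$ and $\wh{f} = f
\x 1_Z$.

Make $g$ smoothly transverse to $X$, and regard it as a normal map
whose target bundle pulls back to $\nu_W$. All target bundles below
are induced from this one and $\nu_Z$. In particular $g_X$ represents
an element of $\cN_\DIFF(X)$. The next theorem needs neither
incompressibility nor Hypotheses \ref{Hyp4} and \ref{Hyp5}.

\begin{thm}[Descent]\label{Thm_Descent}
Suppose that:
\begin{enumerate}
\item $\wh{g}$ is $\CAT$ splittable along $\wh{X}$;
\item $g_X$ is $\CAT$ normally bordant to a homotopy equivalence $h:
X' \to X$;
\item $\sigma: \cN_\CAT(X' \x \Delta^1) \to L_5^h(X')$ is onto.
\end{enumerate}
Then $g$ is homotopic to a $\CAT$ split map whose restriction over $X$
is $h$, up to a $\CAT$ isomorphism of the source.
\end{thm}

\subsection{Proof by descent}

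We use three standard tools.

\emph{Surgery} (\cite[Thms.~3.2, 5.8, \S17D]{Wall}; for $\TOP$ see
\cite{KS, FQ}). A normal map $f$ to an $n$-dimensional finite
Poincar\'e pair $P$, with $\bdry f$ a homotopy equivalence, has an
obstruction $\sigma(f) \in L_n^h(P)$. It vanishes on homotopy
equivalences and is additive under gluing along them. It is invariant
under normal bordism, even if the bordism is only a homotopy
equivalence over $\bdry P \x \Delta^1$ and not a product there. If $n
\geq 5$ and $\sigma(f)=0$, then $f$ is normally bordant to a homotopy
equivalence. If $n=5$, every element of $L_6^h(P)$ is the obstruction
of a normal bordism from a given homotopy equivalence to some other
one (Wall realization). Suppose that $P$ is simple and that the
torsion of $\bdry f$ maps into a subgroup $B \subseteq \Wh(P)$
invariant under the involution. Then there is a refinement
$\sigma^B(f) \in L_n^B(P)$, which plays the same role for homotopy
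equivalences with torsion in $B$.

\emph{Products} (\cite{KwunSzczarba}, \cite[\S8]{RanickiII}). We have
$\tau(\wh{f})=\tau(f)$ for a homotopy equivalence. Under the
identification $L_{n+8}=L_n$, we have $\sigma(\wh{f})=\sigma(f)$ and
$\sigma^B(\wh{f})=\sigma^B(f)$ for a normal map.

\emph{Extension} (compare \cite[\S11]{Wall}, \cite{CS1}). Let $f: M
\to P$ be a normal map transverse to a two-sided $Q \subset P$, and
let $F: V \to Q \x \Delta^1$ be a normal bordism starting at the
restriction of $f$ over $Q$. Glue $V \x [-1,1]$ to $M \x \Delta^1$
along $f^{-1}(Q) \x [-1,1] \x \{1\}$. The result is a normal bordism
starting at $f$, whose restriction over $Q \x \Delta^1$ is $F$ up to a
collar.

\begin{proof}[Proof of Theorem \ref{Thm_Descent}]
Choose a homotopy from a split map $e$ to $\wh{g}$. Regard it as a
normal bordism $H: \wh{W} \x \Delta^1 \to \wh{Y} \x \Delta^1$,
transverse to $\wh{X} \x \Delta^1$.

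\emph{Step 1: over $X$.} Let $F$ be a normal bordism from $g_X$ to
$h$. Then $H_X \cup \wh{F}$ is a normal bordism between the homotopy
equivalences $e_X$ and $\wh{h}$, so it has an obstruction in
$L_{13}^h(X)=L_5^h(X)$. By (3), after composition with $h \x 1$, every
element of this group is the obstruction of a normal bordism from $h$
to $h$. Appending a suitable one to $F$, we arrange that
\[
\sigma(H_X \cup \wh{F})=0.
\]
So $H_X \cup \wh{F}$ is normally bordant to a homotopy equivalence.

Extend $F$ to a normal bordism $G$ from $g$ to a normal map $f$ with
$f_X=h$. Then $(H \cup \wh{G})_X = H_X \cup \wh{F}$. By a second
extension, $H \cup \wh{G}$ is normally bordant, relative to its whole
boundary, to a normal map $E$ such that $E_X$ is a homotopy
equivalence.

\emph{Step 2: over $C$.} The boundary of $f_C$ consists of two copies
of $h$ and part of $\bdry g$, so it is a homotopy equivalence. The map
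$E_C$ is a normal bordism from the homotopy equivalence $e_C$ to
$\wh{f}_C$. Over $\bdry\wh{C} \x \Delta^1$ it consists of two copies
of $E_X$ and a product, so it is a homotopy equivalence there. Hence
\[
\sigma(f_C) = \sigma(\wh{f}_C) = \sigma(e_C) = 0.
\]
As $C$ has dimension five, there is a normal bordism $J$ from $f_C$ to
a homotopy equivalence. Now $E_C \cup \wh{J}$ has an obstruction in
$L_{14}^h(C)=L_6^h(C)$. Appending a Wall realization to $J$, we
arrange that
\[
\sigma(E_C \cup \wh{J})=0.
\]

Extend $J$ by a product over $X \x [-1,1]$ and append the result to
$G$. This gives a normal bordism $G'$ from $g$ to a split map $g': W'
\to Y$ with $g'_X=h$. By surgery on $E_C \cup \wh{J}$, the map $H \cup
\wh{G'}$ is normally bordant to a map $E'$ for which both $E'_X$ and
$E'_C$ are homotopy equivalences.

\emph{Step 3: over $Y$.} Let $B$ be the image of $\Wh(C)$ in $\Wh(Y)$.
It is invariant under the involution and contains the image of
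$\Wh(X)$. By the sum formula, every split map is a homotopy
equivalence with torsion in $B$. This applies to $e$, $g'$ and $E'$.
It follows also that $\tau(g)=\tau(\wh{g})=\tau(H)=\tau(e)$ lies in
$B$. Therefore $\sigma^B(G')$ is defined, $\sigma^B(H)=0$, and
\[
\sigma^B(G') = \sigma^B(\wh{G'}) = \sigma^B(H \cup \wh{G'}) =
\sigma^B(E') = 0.
\]
Surgery in dimension six turns $G'$ into a homotopy equivalence $U \to
Y \x \Delta^1$ with torsion in $B$. Then $U$ is an $h$-cobordism from
$W$ to $W'$, and its torsion lies in $B$ because $\tau(g)$ does.

Lift the negative of this torsion to $\Wh(C)$, and realize the lift by
an $h$-cobordism on the 5-manifold $(g')^{-1}(C)$. Extend this by a
product over $X' \x [-1,1]$ to an $h$-cobordism $U'$ on $W'$. Extend
$g'$ to $U'$ by retracting each of the two pieces onto its base. The
far end is again split, with restriction $h$ over $X$. Now $U \cup U'$
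is a 6-dimensional $s$-cobordism, so it is $\CAT$ isomorphic to $W \x
\Delta^1$. Its map to $Y$ is the required homotopy.
\end{proof}

We need only two facts about the splitting obstructions. First, they
are unchanged by the product with $Z$. For $\Split_K$ this holds
because $\tau(\wh{g})=\tau(g)$. For $\Split_L$ it is the periodicity
of the algebraically defined obstruction
\cite[Prop.~7.6.2A]{RanickiExact}, \cite[Cor.~11.6.1]{Wall}, and it
may equally be taken as the definition in dimension five. Second, we
have Cappell's theorem \cite{CappellFree, CappellSplit}: a homotopy
equivalence from a $\CAT$ manifold of dimension at least six, already
split on the boundary, is $\CAT$ splittable along a connected,
two-sided, incompressible subpair if and only if both obstructions
vanish.

\begin{proof}[Proof of Theorem \ref{Thm_Split}]
By these two facts, the obstructions of $g$ vanish exactly when the
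13-dimensional map $\wh{g}$ is $\CAT$ splittable along $\wh{X}$. This
is certainly the case if $g$ is $\CAT$ splittable.

Conversely, suppose $\wh{g}$ is $\CAT$ splittable. A transverse
homotopy to a split map gives a normal bordism from $\wh{g}_X$ to a
homotopy equivalence, so $\sigma(g_X)=\sigma(\wh{g}_X)=0$. By
Proposition \ref{Prop4}, $g_X$ is $\CAT$ normally bordant to a
homotopy equivalence $X' \to X$. Here $X'=X$, or possibly $X'=X^c$ in
the smooth non-orientable case. Proposition \ref{Prop5} supplies
condition (3) of Theorem \ref{Thm_Descent}. Hence $g$ has a $\CAT$
splitting with inverse image $X'$.
\end{proof}

\section{Splitting over the circle}

The topological applications to fibering in \cite[\S5]{Khan5} use the
following special case.

\begin{cor}
Let $X$ satisfy Hypotheses \ref{Hyp4} and \ref{Hyp5} for $\TOP$. Let
$Y$ be the mapping torus of a homotopy self-equivalence of $X$ that is
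a diffeomorphism on $\bdry X$, and suppose $\Wh(X)=\Wh(Y)=0$. If $g: W
\to Y$ is a homotopy equivalence from a smooth 5-manifold, with $\bdry
g$ a diffeomorphism, then $g$ has a $\TOP$ splitting that cuts $W$
into an $s$-cobordism from $X$ to $X$.
\end{cor}

\begin{proof}
The pair $Y$ is simple and $\tau(g)=0$, since $\Wh(Y)=0$. Both
inclusions of $\pi$ in $\pi_1(C)$ are onto, so the bimodules defining
$\UNil_6^s$ are zero. Thus Theorem \ref{Thm_Split} applies. The
inverse image of $C$ is an $h$-cobordism between two copies of $X$,
and its torsion lies in $\Wh(X)=0$.
\end{proof}

Finally, we show that $X^c$ cannot be omitted from Theorem
\ref{Thm_Split}.

\begin{prop}\label{Prop_Counter}
The manifold $X=\RP^4$ satisfies Hypotheses \ref{Hyp4} and \ref{Hyp5}
for $\DIFF$. The homotopy equivalence
\[
g = c \x 1: X^c \x S^1 \longrightarrow X \x S^1
\]
is smoothly split along $X$, but no smooth splitting of $g$ has
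inverse image diffeomorphic to $X$.
\end{prop}

\begin{proof}
The map $u_*$ is bijective on $H_2(-;\Z_2)=\Z_2$, and $L_5^h(X)=0$
\cite[Thm.~13A.1]{Wall}. A normal map to $X$ with $b \neq 0$ has
Kervaire--Arf invariant $\langle w_1^2, b \rangle = 1$
\cite[Thm.~13B.5]{Wall}. Since $I_0=0$, it follows that $\kappa_2$ is
injective. So both hypotheses hold.

The map $g$ is split, with $g_X=c$. Suppose it were homotopic to a
smoothly split map with inverse image diffeomorphic to $\RP^4$. A
transverse homotopy would give a smooth normal bordism from $c$ to a
homotopy self-equivalence of $\RP^4$. Such a self-equivalence lifts to
an equivariant self-map of $S^4$ of degree one, so by the equivariant
Hopf theorem it is homotopic to the identity. But $c$ is not smoothly
normally bordant to the identity.
\end{proof}

\end{document}
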